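\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem*{notation}{Notation}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\A}{\mathbf A}
\newcommand{\Or}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\fb}{\mathfrak b}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\he}{ht}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Tor}{Tor}

\title{Completions of catenary local domains and the lengths of maximal chains of prime ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

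\begin{document}
\maketitle

\begin{abstract}
Let $(T,M,k)$ be a complete noetherian local ring of dimension $n\ge2$ which is the completion of a local domain, and let $U$ be its punctured spectrum. Avery, Booms, Kostolansky, Loepp and Semendinger determined when $T$ is the completion of a noncatenary local domain, and gave sufficient conditions for it to be the completion of a catenary one. We give a necessary and sufficient condition: no zero-dimensional local complete intersection in $U$ of codimension less than $n-1$ has class zero in $K_0(U)$. More generally, for every $T$ we determine all the sets which occur as the set of lengths of maximal chains of prime ideals in a local domain, or in a local unique factorization domain, with completion $T$. There is no restriction on the characteristic, on the residue field or on the singularities of $T$. An example built from the quadric cone shows that the answer cannot be read off from the dimensions of the components of $\Spec T$ and of their intersections.
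\end{abstract}

\section{Introduction}

Throughout, rings are commutative and unital, and the term \emph{local domain} includes the noetherian hypothesis.

Let $(R,\m,k)$ be a local domain of dimension $n\ge2$, with completion $(T,M,k)$. The ring $R$ is catenary if and only if all its maximal chains of prime ideals have length $n$. Nagata \cite{Nag} showed that this can fail, and Ogoma \cite{Og} showed that it can fail for normal rings. By a theorem of Ratliff, $R$ is \emph{universally} catenary if and only if $T$ is equidimensional (see \cite[\S31]{Mat}). The relation between $T$ and the catenarity of $R$ itself is much less direct; it underlies the chain conjectures collected in \cite{Rat}.

Let $\Pi$ be the image of $\Z$ in $T$. Lech \cite{Lech} proved that a complete local ring $T$ of positive dimension is the completion of a local domain if and only if
\begin{equation}\label{lech}
\Pi\text{ is a domain},\qquad T\text{ is torsion-free over }\Pi,\qquad \depth T\ge1 .
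\end{equation}
Heitmann \cite{H1} proved that, for $n\ge2$, it is the completion of a unique factorization domain (UFD) if and only if moreover $\depth T\ge2$. Assume \eqref{lech} and put
$$
D(T)=\{\dim T/Q\ |\ Q\text{ a minimal prime of }T,\ \dim T/Q\ge2\}.
$$
Avery, Booms, Kostolansky, Loepp and Semendinger \cite[Theorems 2.10 and 3.7]{ABKLS} showed that $T$ is the completion of a \emph{noncatenary} local domain if and only if $D(T)\ne\{n\}$, and of a noncatenary UFD if and only if $\depth T\ge2$ and $D(T)\not\subset\{2,n\}$. Further noncatenary UFDs with given completion are constructed in \cite{BL} and \cite{DL}.

For \emph{catenary} domains, the results we know of are sufficient conditions: $D(T)=\{n\}$, or $\depth T\ge2$ and $D(T)\subset\{2,n\}$ (see \cite[\S3.3]{ABKLS}, and \cite{BELPT} for quasi-excellent rings). These are the cases in which every domain, respectively every UFD, with completion $T$ is catenary. We solve the problem in general:

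\medskip\noindent
\textbf{A complete local ring $T$ of dimension $n\ge2$ satisfying \eqref{lech} is the completion of a catenary local domain if and only if its punctured spectrum $U$ contains no zero-dimensional local complete intersection $Z$ of codimension less than $n-1$ such that $[\Or_Z]=0$ in $K_0(U)$.}

\medskip
This is a special case of a theorem describing all the possible sets of lengths of maximal chains. We first introduce the terms in which it is stated.

\subsection{Clusters and forced lengths.}

\begin{notation}
For a local domain $R$, let $\Lambda(R)$ be the set of lengths of its maximal chains of prime ideals. The punctured spectrum of a local ring $B$ is written $U_B$, and $U=U_T$. The closed points of $U$ are the primes $P$ with $\dim T/P=1$.
\end{notation}

\begin{definition}
Let $h\ge1$. A \textbf{cluster of codimension $h$} is a non-empty closed subscheme $Z\subset U$, supported at finitely many closed points, and defined at each of them by a regular sequence of length $h$. We write $[Z]$ for the class of $\Or_Z$ in the Grothendieck group $K_0(U)$ of vector bundles.
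\end{definition}

\begin{definition}
The set of \textbf{forced lengths} of $T$ is
$$
F(T)=\{h+1\ |\ \text{there is a cluster $Z$ of codimension $h$ with }[Z]=0\}.
$$
\end{definition}

\begin{remark}\label{elementary}
(1) If $P$ is a point of a cluster of codimension $h$, then $T_P$ is Cohen--Macaulay of dimension $h$. As $T$ is catenary, every minimal prime $Q\subset P$ has $\dim T/Q=h+1$. In particular $F(T)\subset D(T)$.

(2) Replacing the first equation of $Z$ at each point by its $N$-th power gives a cluster with class $N[Z]$. Thus $h+1\in F(T)$ as soon as some cluster of codimension $h$ has a torsion class.
\end{remark}

\begin{theorem}\label{main}
Let $(T,M,k)$ be a complete noetherian local ring of dimension $n\ge2$ satisfying \eqref{lech}, and let $\Lambda$ be a set of integers.
\begin{enumerate}
\item[\rm(1)] There is a local domain $R$ with $\widehat R\cong T$ and $\Lambda(R)=\Lambda$ if and only if
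$$
F(T)\subset\Lambda\subset D(T).
$$
In that case one can choose $R$ of cardinality $\max(|k|,\aleph_0)$ and with $U_R$ regular.
\item[\rm(2)] There is such an $R$ which is a UFD if and only if, in addition, $\depth T\ge2$ and either $2\notin\Lambda$ or $n=2$.
\end{enumerate}
\end{theorem}

Taking $\Lambda=F(T)$ shows that $n$ always belongs to $F(T)$. Taking $\Lambda=\{n\}$ gives the following.

\begin{corollary}\label{catenary}
The ring $T$ is the completion of a catenary local domain if and only if $F(T)=\{n\}$. It is the completion of a catenary UFD if and only if $F(T)=\{n\}$ and $\depth T\ge2$.
\end{corollary}

In \S\ref{examples} we exhibit two reduced rings of depth $3$, each having one component of dimension $4$ and one of dimension $3$, meeting along a plane. One is the completion of a catenary UFD. The other is not the completion of any catenary local domain.

\medskip\noindent
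\textbf{Earlier ideas used here.} The transfinite adjunction of sufficiently general elements of $T$, and Lemma \ref{avoid}, are due to Heitmann \cite{H1}. He also constructed rings with an isolated singularity and a given completion \cite{H2}. What is added in \S\ref{construction} is a way of doing this which controls $K_0$ of the punctured spectrum. General translates are used as in Kleiman \cite{Kl}. The idea of studying a local ring through $K_0$ of its punctured spectrum and the Thomason--Trobaugh localization theorem appears in the work of Roberts and Srinivas \cite{RS} on the example of Dutta, Hochster and McLaughlin \cite{DHM}.

\section{A review of the results from $K$-theory that we need}

All the schemes whose $K_0$ we consider are noetherian and have an ample line bundle. For them $K_0$ may be defined with vector bundles or with perfect complexes \cite[\S3]{TT}.

\subsection{Regular schemes and Adams operations}

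\begin{proposition}\label{regular}
{\rm(\cite[\S7]{Qu}, \cite[Expos\'e VI]{SGA})} Let $Y$ be smooth and quasi-projective over $\Pi$.
\begin{enumerate}
\item[\rm(1)] Every coherent sheaf on $Y$ has a finite resolution by vector bundles.
\item[\rm(2)] If $Y'$ is open in $Y$, or is a torsor over $Y$ under a vector bundle, then $K_0(Y)\to K_0(Y')$ is surjective.
\item[\rm(3)] If $Y$ is a product of Grassmannians, the ring $K_0(Y)$ is generated by the exterior powers of the universal quotient bundles.
\end{enumerate}
\end{proposition}

The ring $K_0(U)$ carries the operations $\lambda^i$ and the Adams operations $\psi^j$. By Newton's formulas, in $K_0(U)\otimes\Q$ the element $\lambda^i(\alpha)$ is a polynomial in $\psi^1(\alpha),\dots,\psi^i(\alpha)$ with rational coefficients. A cluster is an artinian scheme, so its normal bundle is trivial. The Adams--Riemann--Roch theorem for regular embeddings therefore takes the following form.

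\begin{proposition}\label{adams}
{\rm(\cite[Chapter V, \S6]{FL})} If $Z$ is a cluster of codimension $h$, then $\psi^j[Z]=j^h[Z]$ for all $j\ge1$.
\end{proposition}

\subsection{Localization and completion}

\begin{proposition}\label{thomason}
{\rm(Thomason--Trobaugh)} Let $B$ be a noetherian local ring of positive dimension.
\begin{enumerate}
\item[\rm(1)] A perfect complex on $U_B$ with class zero in $K_0(U_B)$ is isomorphic, in the derived category, to the restriction of a bounded complex of finite free $B$-modules.
\item[\rm(2)] The map $K_0(U_B)\to K_0(U_{\widehat B})$ is injective.
\end{enumerate}
\end{proposition}

Part (1) is a case of \cite[5.2.2]{TT}. For (2), use the exact localization sequence
$$
\Z=K_0(B)\longrightarrow K_0(U_B)\longrightarrow K_{-1}(B\text{ on }\m_B)
$$
of \cite[7.4]{TT}, whose last term is unchanged by completion \cite[7.1]{TT}. An element of the kernel in (2) thus comes from $\Z$, and it has rank zero.

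\subsection{Local complete intersections in affine schemes}

\begin{proposition}\label{murthy}
{\rm(Boraty\'nski \cite{Bo}, Murthy \cite[Theorem 2.2]{Mu})} Let $S$ be a noetherian ring and $I$ a local complete intersection ideal of height $h$ such that $I/I^2$ is free over $S/I$. There are an ideal $I'$ with $\sqrt{I'}=\sqrt I$ and a projective $S$-module $H$ of rank $h$ mapping onto $I'$, such that $[H]-[S^h]=-[S/I]$ in $K_0(S)$.
\end{proposition}

\section{A proof of the inclusions $F(T)\subset\Lambda(R)\subset D(T)$}\label{necessity}

In this section $R$ is an arbitrary local domain with completion $T$. The upper bound is classical, and we recall its proof.

\begin{lemma}\label{upper}
We have $\Lambda(R)\subset D(T)$.
\end{lemma}

\begin{proof}
Let $(0)=\p_0\subset\dots\subset\p_\ell=\m$ be a maximal chain. Since $n\ge2$, we have $\ell\ge2$. Put $P_\ell=M$, and choose successively a minimal prime $P_i$ of $\p_iT$ contained in $P_{i+1}$. By flatness, $P_i\cap R=\p_i$ and
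$$
\dim(T/\p_iT)_{P_{i+1}}=\dim(R/\p_i)_{\p_{i+1}}=1 .
$$
So the $P_i$ form a maximal chain in the catenary ring $T$, and $\dim T/P_0=\ell$.
\end{proof}

For the lower bound we move a cluster until it is defined over $R$. We do this by presenting it as the degeneracy locus of a linear map whose coefficients can be perturbed freely.

\begin{proposition}\label{descent}
Let $Z\subset U$ be a cluster of codimension $h$ such that $[Z]$ is in the image of $K_0(U_R)\to K_0(U)$. Then $R$ has a prime $\p$ with $\he\p=h$ and $\dim R/\p=1$. In particular, $h+1\in\Lambda(R)$.
\end{proposition}

\begin{proof}
By prime avoidance, choose $y\in\m$ lying in none of the primes $P\in Z$. Let $R^*$ be the $y$-adic completion of $R$. It is a noetherian local ring, faithfully flat over $R$, with completion $T$. Put $S_0=R[1/y]$ and $S=R^*[1/y]$.

\smallskip\noindent
\emph{Step 1: $Z$ is defined over $R^*$.} Let $\fb$ be the kernel of $T\to\Gamma(Z,\Or_Z)$. The ring $T/(\fb,y)$ has finite length, so $R^*\to T/\fb$ is surjective modulo $y$. Both rings are $y$-adically complete, so the map is surjective. Let $\fb^*$ be its kernel. The local ring $R^*/\fb^*$ is complete, whence $\fb^*T=\fb$.

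Thus $Z$ is the inverse image of $Z^*=V(\fb^*)\cap U_{R^*}$, and $Z^*\subset\Spec S$. By faithful flatness, $Z^*$ is also defined locally by regular sequences of length $h$. By Proposition \ref{thomason}(2) for $R^*$, the class $[\Or_{Z^*}]\in K_0(U_{R^*})$ comes from $K_0(U_R)$. Setting $I=\fb^*S$, we conclude that $[S/I]\in K_0(S)$ comes from $K_0(S_0)$.

\smallskip\noindent
\emph{Step 2: $Z$ is a degeneracy locus.} The ring $S/I$ is artinian, so $I/I^2$ is free. Take $H\twoheadrightarrow I'$ as in Proposition \ref{murthy}. The class $[H]$ comes from $K_0(S_0)$. Hence there are a finite projective $S_0$-module $G'$ and an isomorphism $H\oplus(G'\otimes S)\cong S^N$. Put $G=S_0\oplus G'$; this module is projective of rank $N-h+1$. The direct sum of $H\to S$ and of the identity of $G'\otimes S$ is a map
$$
\varphi:S^N\longrightarrow G\otimes_{S_0}S\qquad\text{with cokernel }S/I'.
$$
Choose a finite $R$-submodule $L\subset G$ with $L[1/y]=G$. After multiplying $\varphi$ by a power of $y$, we may regard it as a map $(R^*)^N\to L\otimes_RR^*$.

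Let $C$ be the cokernel of $\varphi\otimes T$, and choose $c$ such that $y^c$ kills the $y$-power torsion of $C$. Then $y^cC$ embeds in $C[1/y]$, whose support is that of $Z$. Hence
\begin{equation}\label{finitelength}
y^cC/y^{c+1}C\quad\text{has finite length.}
\end{equation}
Since $R/y^{c+2}R=R^*/y^{c+2}R^*$, there is a map $\varphi_0:R^N\to L$, defined over $R$, such that
$$
\varphi_0=\varphi+y^{c+2}\theta\qquad\text{for some }\theta:(R^*)^N\to L\otimes_RR^*.
$$
Let $Z_0\subset\Spec T[1/y]$ be the locus where $\varphi_0$ is not surjective.

\smallskip\noindent
\emph{Step 3: $Z_0$ is a finite set of closed points of $U$, one of which has height $h$.} Over $T[[t]]$, consider the map $\Phi=\varphi+ty^{c+1}\theta$. It specializes to $\varphi$ at $t=0$ and to $\varphi_0$ at $t=y$. Let $\mathcal C$ be its cokernel and let $X$ be the support of $y^c\mathcal C$. We have
$$
y^c\mathcal C/y^{c+1}\mathcal C\cong(y^cC/y^{c+1}C)\otimes_TT[[t]],
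$$
so \eqref{finitelength} gives $X\cap V(y)\subset V(MT[[t]])$.

Identify $T[[t]]/(t-y)$ with $T$, and put $X_0=X\cap V(t-y)\subset\Spec T$. Then $X_0\cap V(y)\subset\{M\}$, so $\dim X_0\le1$. Outside $V(y)$, the set $X$ is the locus where $\Phi$ is not surjective. It follows that $Z_0=X_0\setminus\{M\}$, and that this is a finite set of closed points of $U$.

Outside $V(y)$, both $X$ and $Z_0$ are defined locally by the maximal minors of a matrix of size $(N-h+1)\times N$. Their generic points there have height at most $h$, in $T[[t]]$ and in $T$ respectively \cite[Theorem 13.10]{Mat}. In particular every point of $Z_0$ has height at most $h$.

Now take $P\in Z$. The prime $(P,t)$ belongs to $X\setminus V(y)$ and has height $h+1$. It therefore properly contains a generic point $\mathfrak P$ of $X$, and $\dim T[[t]]/\mathfrak P\ge2$. So $V(\mathfrak P,t-y)$ has positive dimension, and contains a point $P'$ of $Z_0$. The prime $\mathfrak P$ contains a minimal prime $Q$ of $T$, and $Q\subset P\cap P'$. By Remark \ref{elementary}(1), $\dim T/Q=h+1$. Hence $\he P'\ge h$, and so $\he P'=h$.

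\smallskip\noindent
\emph{Step 4: contraction to $R$.} Put $\p=P'\cap R$. Every minimal prime of $\p T$ contracts to $\p$. Since $\varphi_0$ is defined over $R$, the set $Z_0$ is the inverse image of a subset of $\Spec R$, so it contains all these primes. Thus $\dim R/\p=\dim T/\p T=1$. It follows that $P'$ is minimal over $\p T$, and flatness gives $\he\p=\he P'=h$.
\end{proof}

\begin{corollary}\label{lower}
We have $F(T)\subset\Lambda(R)$.
\end{corollary}

\section{A proof of the existence of a domain with prescribed lengths}\label{construction}

Fix a set $\Lambda$ with $F(T)\subset\Lambda\subset D(T)$, and put $\Sigma=\Lambda\setminus F(T)$. We obtain $R$ by localizing a direct limit of algebras of finite type over $\Pi$. The first algebra provides one class in $K_0(U)$ for each element of $\Sigma$. All the later steps are, away from the closed point, torsors under vector bundles, and so they create no further classes.

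\subsection{General sections}

We call a set \textbf{small} if it is countable or has cardinality less than $|k|$.

\begin{lemma}\label{avoid}
{\rm(Heitmann \cite{H1})} The ideal $M^2$ is not covered by a small family of cosets $c_i+P_i$ with $P_i\in U$.
\end{lemma}

\begin{proof}
Each coset is closed and nowhere dense in the $M$-adic topology, so for a countable family this is Baire's theorem. Otherwise, let $y_1,\dots,y_r$ generate $M^2$, and let $a$ run through a system of representatives of $k$ in $T$. For each $i$, the expression $\sum_{j=1}^r a^jy_j-c_i$ is a non-zero polynomial in $a$ over the domain $T/P_i$, so it excludes at most $r$ values of $a$. Some value of $a$ is therefore never excluded.
\end{proof}

\begin{lemma}\label{general}
Let $V$ be open in $\A^s_U$, with coordinates $t=(t_1,\dots,t_s)$. Let $V\to Y_i$ be a small family of flat morphisms to schemes of finite type over $\Pi$. There are $u_1,\dots,u_s\in M^2$ such that $V\cap\{t=u\}$ is flat over every $Y_i$.
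\end{lemma}

\begin{proof}
Each $Y_i$ has countably many points, and each fibre of $V\to Y_i$ is noetherian. So the associated points $\xi$ of all these fibres form a small set. If $\xi$ lies over $P\in U$, the set of $c\in T$ such that $t_s-c$ vanishes at $\xi$ is empty or a coset of $P$. By Lemma \ref{avoid}, there is $u_s\in M^2$ such that $t_s-u_s$ is a non-zero-divisor on every fibre. Then $V\cap\{t_s=u_s\}$ is flat over every $Y_i$ \cite[Corollary to Theorem 22.5]{Mat}. It is open in $\A^{s-1}_U$, and we conclude by induction on $s$.
\end{proof}

\subsection{The first algebra}

Let $\ell\in\Sigma$, and choose a minimal prime $Q$ with $\dim T/Q=\ell$. The Cohen--Macaulay locus of $T$ is open and contains $Q$, and $U$ is a Jacobson scheme. So there is a closed point $P_\ell$ of $U$, containing no minimal prime other than $Q$, at which $T$ is Cohen--Macaulay. A system of parameters of $T_{P_\ell}$ defines a cluster $Z_\ell$ of codimension $\ell-1$. Truncating a free resolution gives an exact sequence
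\begin{equation}\label{syzygy}
0\to E_\ell\to\Or_U^{n_{\ell-2}}\to\dots\to\Or_U^{n_0}\to\Or_{Z_\ell}\to0 ,
\end{equation}
where $E_\ell$ is a vector bundle of constant rank $r_\ell$. We have
\begin{equation}\label{class}
[E_\ell]=r_\ell+(-1)^{\ell-1}[Z_\ell].
\end{equation}
Write $E_\ell$ as the cokernel on $U$ of a $b_\ell\times a_\ell$ matrix $B_\ell$ with entries in $T$, and put $\rho_\ell=b_\ell-r_\ell$. The minors of $B_\ell$ of size $\rho_\ell+1$ vanish on $U$. Since $\depth T\ge1$, they vanish in $T$.

Let $x_1,\dots,x_e$ generate $M$. Take variables $X_1,\dots,X_e$ and $b_\ell\times a_\ell$ matrices of variables $\mathbf B_\ell$, and put
$$
A_\emptyset=\Pi[X_1,\dots,X_e,\ \mathbf B_\ell\ (\ell\in\Sigma)]\,\big/\,(\text{minors of size $\rho_\ell+1$ of }\mathbf B_\ell).
$$
Let $Y_\emptyset\subset\Spec A_\emptyset$ be the open set where $X\ne0$ and each $\mathbf B_\ell$ has rank $\rho_\ell$. The cokernels of the $\mathbf B_\ell$ exhibit $Y_\emptyset$ as an open subset of a vector bundle over a product of Grassmannians. So $Y_\emptyset$ is integral and smooth over $\Pi$. By Proposition \ref{regular}, the ring $K_0(Y_\emptyset)$ is generated by the exterior powers of these cokernels.

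\begin{lemma}\label{start}
There is a homomorphism $A_\emptyset\to T$ which sends $X_1,\dots,X_e$ to generators of $M$ and induces a flat morphism $U\to Y_\emptyset$ pulling back the cokernel of $\mathbf B_\ell$ to $E_\ell$.
\end{lemma}

\begin{proof}
Consider the substitution
$$
X_i\mapsto x_i+t_i,\qquad\mathbf B_\ell\mapsto(1+g_\ell)B_\ell(1+g'_\ell),
$$
where the $t_i$ and the entries of the square matrices $g_\ell,g'_\ell$ are the coordinates of an affine space $\A^s_U$. Let $V$ be the open set where $x+t\ne0$ and all $1+g_\ell$, $1+g'_\ell$ are invertible.

Locally on $U$, row and column operations bring $B_\ell$ to the standard matrix of rank $\rho_\ell$, whose orbit map onto the matrices of that rank is smooth. Hence $V\to U\times_\Pi Y_\emptyset$ is smooth. By \eqref{lech}, $U$ is flat over $\Pi$, so $V\to Y_\emptyset$ is flat. Specialize the coordinates as in Lemma \ref{general}. Their values are in $M^2$, so the section lies in $V$ and has the stated properties.
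\end{proof}

\subsection{The direct limit}

For an $A_\emptyset$-algebra $A$, let $(\Kos(A),d)$ be the Koszul complex of $X_1,\dots,X_e$ over $A$. Suppose given a map of $A_\emptyset$-algebras $A\to T$.

\begin{definition}
A \textbf{lifting problem} over $A$ is a pair $(z,w)$, where $z\in\Kos_{i-1}(A)$ is a cycle, $w\in\Kos_i(T)$, and $dw$ is the image of $z$ (here $0\le i\le e+1$). A \textbf{solution} is an element $W\in\Kos_i(A)$ with $dW=z$ whose image in $\Kos_i(T)$ differs from $w$ by a boundary.
\end{definition}

If every lifting problem has a solution, then $\Kos(A)\to\Kos(T)$ is a quasi-isomorphism. Put $\kappa=\max(|k|,\aleph_0)$. The homology of $\Kos(T)$ is finite-dimensional over $k$. So if $|A|\le\kappa$, there are at most $\kappa$ lifting problems over $A$, up to changing $w$ by a boundary.

We solve one problem at each ordinal $\beta<\kappa$. The data chosen at step $\beta$ will be a finite set $J_\beta$ of smaller ordinals, a cycle $z_\beta$, and a vector of variables $W_\beta$ together with its image in $\Kos(T)$. Call a finite set $J$ of ordinals \textbf{closed} if $J_\beta\subset J$ for all $\beta\in J$. The set $J_\beta$ will be closed, and $z_\beta$ will be defined over $A_{J_\beta}$, where
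$$
A_J=A_\emptyset[W_\beta\ (\beta\in J)]\,\big/\,(dW_\beta-z_\beta).
$$
Let $Y_J\subset\Spec A_J$ be the inverse image of $Y_\emptyset$. We maintain the condition
\begin{equation}\label{flat}
U\to Y_J\ \text{ is flat for every closed }J.
\end{equation}

Suppose the steps before $\beta$ have been made. Let $A_{<\beta}$ be the direct limit of the $A_J$ already defined, and take a lifting problem $(z,w)$ over $A_{<\beta}$, with $w$ of degree $i$. Choose a closed set $J_\beta$ such that $z$ comes from a cycle $z_\beta$ over $A_{J_\beta}$. Let $W_\beta$ be an element of $\Kos_i$ with variable coefficients.

Let $J$ be closed with largest element $\beta$, and put $J'=J\setminus\{\beta\}$, which is also closed. On $Y_{J'}$ the Koszul complex is locally split exact. Hence $Y_J\to Y_{J'}$ is a torsor under the vector bundle $d(\Kos_{i+1})$. Let $s$ be the rank of $\Kos_{i+1}$, and regard the coordinates $t$ of $\A^s_U$ as an element of $\Kos_{i+1}$. The substitution $W_\beta\mapsto w+dt$ defines morphisms
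$$
\A^s_U\longrightarrow U\times_{Y_{J'}}Y_J\longrightarrow Y_J .
$$
The first is a surjective affine-linear map over $U$, hence smooth. The second is flat by \eqref{flat} for $J'$. Since $\beta<\kappa$, these sets $J$ form a small family. By Lemma \ref{general}, there is $u\in\Kos_{i+1}(T)$ such that sending $W_\beta$ to $w+du$ ensures \eqref{flat} for all of them. With this choice, $W_\beta$ is a solution of $(z,w)$.

It remains to specify the order of the problems. Partition $\kappa$ into $\kappa$ subsets $\kappa_\alpha$ ($\alpha<\kappa$) of cardinality $\kappa$, and use the steps $\beta\in\kappa_\alpha$ with $\beta\ge\alpha$ for the problems coming from $A_{<\alpha}$. Put $A=\varinjlim A_J$. Every lifting problem over $A$ comes from some $A_{<\alpha}$, so
\begin{equation}\label{quasi}
\Kos(A)\to\Kos(T)\ \text{ is a quasi-isomorphism.}
\end{equation}
In particular $A/(X)A\cong k$. We define
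$$
R=A_{(X)},\qquad\m=(X)R .
$$
The map $R\to T$ is local. Koszul homology is killed by $(X)$, so \eqref{quasi} also holds with $R$ in place of $A$. Note that each $Y_J$ is an iterated torsor under vector bundles over $Y_\emptyset$. Hence it is integral and smooth over $\Pi$, and $K_0(Y_\emptyset)\to K_0(Y_J)$ is surjective.

\begin{lemma}\label{noetherian}
The ring $R$ is a local domain of cardinality $\kappa$ with completion $T$.
\end{lemma}

\begin{proof}
We first show that $T$ is flat over $R$. Let $N$ be an $R$-module. By \eqref{flat}, for $P\in U$ the ring $T_P$ is flat over every $A_J$, hence over $A$ and over $R$. So for $j>0$ the $T$-module $\Tor_j^R(T,N)$ is supported at $M$; that is, it is $\m$-power torsion.

Let $\Delta$ be the cone of $R\to T$. By \eqref{quasi}, $\Delta\otimes_R\Kos(R)$ is acyclic. The complex $\Kos(R)\otimes_Rk$ has $k$ as a direct summand, so $\Delta\otimes^{\mathbf L}_Rk=0$. By d\'evissage and passage to direct limits, $\Delta\otimes^{\mathbf L}_R-$ kills every bounded complex with $\m$-power torsion cohomology. This applies to the \v Cech complex
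$$
\check C=\Big(R\to\bigoplus_iR_{X_i}\to\dots\to R_{X_1\cdots X_e}\Big),
$$
a complex of flat modules in degrees $0,\dots,e$. Consequently
$$
\check C\otimes_RN\simeq\check C\otimes_R(T\otimes^{\mathbf L}_RN).
$$
For an $\m$-power torsion module $N'$ we have $\check C\otimes_RN'=N'$. So for $j>0$ the cohomology of the right side in degree $-j$ is $\Tor_j^R(T,N)$. The left side vanishes in negative degrees, which proves flatness.

Thus $R\to T$ is faithfully flat; hence it is injective and $R$ is noetherian. Since $\m T=M$ and $R/\m=k$, flatness gives $R/\m^j\cong T/M^j$ for all $j$, so $\widehat R=T$. The ring $R$ is infinite, maps onto $k$ and has at most $\kappa$ elements, so $|R|=\kappa$.

Finally, suppose $ab=0$ in $R$. After multiplying by units, we may assume that $a$ and $b$ come from some $A_J$ and that $ab=0$ there. As $Y_J$ is integral, one of them vanishes on $Y_J$, hence on $U$. Since $\depth T\ge1$, it is zero in $T$, and so in $R$.
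\end{proof}

\subsection{The prime ideals of $R$}

Let $\mathcal K\subset K_0(U)$ be the subring generated by the exterior powers of the $E_\ell$, $\ell\in\Sigma$.

\begin{lemma}\label{classes}
Let $\p\ne\m$ be a prime of $R$. Then $R_\p$ is regular, the sheaf $\Or_U/\p\Or_U$ is perfect, and its class belongs to $\mathcal K$.
\end{lemma}

\begin{proof}
Since $\p$ is finitely generated, $\p=IR$ for an ideal $I$ of some $A_J$. The morphism $U\to U_R$ is faithfully flat. So by \eqref{flat}, $U_R$ maps into $Y_J$ and is flat over it. Take a finite resolution of $\Or_{Y_J}/I\Or_{Y_J}$ by vector bundles. Its pull-back to $U_R$ shows that the residue field of $R_\p$ has finite projective dimension, so $R_\p$ is regular. Its pull-back to $U$ is a resolution of $\Or_U/\p\Or_U$. The class of this sheaf therefore comes from $K_0(Y_J)$, hence from $K_0(Y_\emptyset)$, whose image is $\mathcal K$.
\end{proof}

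\begin{lemma}\label{weights}
Let $Z$ be a cluster of codimension $h$ with $[Z]\in\mathcal K$. Then $h+1\in\Lambda$.
\end{lemma}

\begin{proof}
Let $\mathcal W\subset K_0(U)\otimes\Q$ be the $\Q$-span of $1$ and of the $[Z_\ell]$, $\ell\in\Sigma$. Vector bundles are trivial on $Z_\ell$. So the product of $[Z_\ell]$ with a class $\alpha$ is $[Z_\ell]$ times the rank of $\alpha$ at $P_\ell$, and $\mathcal W$ is a subring. By Proposition \ref{adams} it is stable under the $\psi^j$, hence under the $\lambda^i$. By \eqref{class}, it contains the image of $\mathcal K$.

The eigenvalues of $\psi^2$ on $\mathcal W$ are among $1$ and the $2^{\ell-1}$, $\ell\in\Sigma$, while $\psi^2[Z]=2^h[Z]$ with $h\ge1$. So either $h+1\in\Sigma$ or $[Z]$ is torsion. In the second case $h+1\in F(T)$, by Remark \ref{elementary}(2).
\end{proof}

\begin{corollary}\label{equality}
We have $\Lambda(R)=\Lambda$.
\end{corollary}

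\begin{proof}
The bundle $E_\ell$ is pulled back from $U_R$. By \eqref{class} and Proposition \ref{descent}, $\Sigma\subset\Lambda(R)$. Together with Corollary \ref{lower}, this gives $\Lambda\subset\Lambda(R)$.

Conversely, take a maximal chain of length $\ell$ in $R$, and let $\p$ be its largest member other than $\m$. Then $\dim R/\p=1$. The ring $R_\p$ is regular, hence catenary, so $\he\p=\ell-1\ge1$. By flatness, a regular system of parameters of $R_\p$ is a regular sequence at each point of $V(\p T)\cap U$. So this subscheme is a cluster of codimension $\ell-1$. Lemmas \ref{classes} and \ref{weights} show that $\ell\in\Lambda$.
\end{proof}

With \S\ref{necessity}, this proves part (1) of Theorem \ref{main}, and hence that $n\in F(T)$.

\begin{lemma}\label{ufd}
If $\depth T\ge2$ and $2\notin\Sigma$, then $R$ is a UFD.
\end{lemma}

\begin{proof}
By \eqref{syzygy}, the line bundle $\det E_\ell$ is trivial on $U\setminus\{P_\ell\}$. Since $\depth T_{P_\ell}=\ell-1\ge2$, it is trivial on $U$. Hence every class in $\mathcal K$ has trivial determinant.

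Let $\p$ be a prime of $R$ of height one. Since $U_R$ is regular, $\p\Or_U$ is a line bundle. Its class is in $\mathcal K$ by Lemma \ref{classes}, so it is trivial. As $\depth T\ge2$ and $\depth T/\p T\ge1$, we get
$$
\p T=\Gamma(U,\p\Or_U)\cong\Gamma(U,\Or_U)=T .
$$
Thus $\p$ is principal.
\end{proof}

If $2\notin\Lambda$ or $n=2$, then $2\notin\Sigma$, because $n\in F(T)$. So the conditions in part (2) are sufficient. They are also necessary. Indeed, a UFD of dimension $n\ge2$ is normal, so it has depth at least $2$. If it has a maximal chain $(0)\subset\p\subset\m$, then $\p$ is principal and $n-1=\dim R/\p=1$. Theorem \ref{main} is proved.\hfill$\Box$

\section{Two examples}\label{examples}

Let $k$ be any field.

\begin{example}\label{linear}
Let $2\le\ell<n$ and
$$
T=k[[a,c_1,\dots,c_{\ell-1},u_1,\dots,u_{n-\ell+1}]]\,/\,(au_1,\dots,au_{n-\ell+1}).
$$
The components $T/(a)=k[[c,u]]$ and $T/(u)=k[[a,c]]$ have dimensions $n$ and $\ell$, and they meet along $k[[c]]$. We have $\depth T=\ell$ and $D(T)=\{\ell,n\}$. We claim that $\ell\notin F(T)$, so that \emph{$T$ is the completion of a catenary UFD}.

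Suppose $Z$ is a cluster of codimension $\ell-1$ with $[Z]=0$. The closed points of $U$ in $V(a)$ have height $n-1$, so $a$ is invertible on $Z$. By Proposition \ref{thomason}(1), $\Or_Z$ is the restriction of a bounded complex $C_\bullet$ of finite free $T$-modules. We compute the Euler characteristic $\chi$ of $C_\bullet\otimes_Tk[[c]]$ in two ways.

The complex $C_\bullet\otimes_Tk[[c,u]]$ has homology of finite length. Passing to the quotient by the regular sequence $u$ therefore gives $\chi=0$.

On the other hand, the homology of $C_\bullet\otimes_Tk[[a,c]]$ has finite length except in degree zero. There it is a one-dimensional module $H_0$, for which $a$ is a parameter. Passing to the quotient by $a$ shows that $\chi$ is the multiplicity $e(a;H_0)>0$. This contradiction proves the claim.
\end{example}

\begin{example}\label{quadric}
Let
$$
T=k[[a,b,c,d,u,v]]\,/\,(ad-bc,\ au,\ av,\ bu,\ bv).
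$$
The components are $T/(a,b)=k[[c,d,u,v]]$ and the three-dimensional quadric cone $T/(u,v)$, which is the ring studied in \cite{DHM}. They meet along the plane $k[[c,d]]$. The ring $T$ is reduced of depth $3$, and $D(T)=\{3,4\}$, exactly as in Example \ref{linear} with $\ell=3$ and $n=4$.

Consider the punctured plane $W=V(c,d,u,v)\cap U$, with coordinates $a,b$. It does not meet the four-dimensional component. It is a Cartier divisor on $U$, with equation $c$ where $a\ne0$ and equation $d$ where $b\ne0$. In particular $\Or_W$ is perfect. The subscheme $Z=W\cap V(b)$ is a cluster of codimension $2$, and the exact sequence
$$
0\longrightarrow\Or_W\stackrel{b}{\longrightarrow}\Or_W\longrightarrow\Or_Z\longrightarrow0
$$
shows that $[Z]=0$. Hence $F(T)=\{3,4\}$: \emph{every local domain with completion $T$ has maximal chains of both lengths $3$ and $4$}.
\end{example}

\begin{thebibliography}{99}
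\bibitem{ABKLS} C. I. Avery, C. Booms, T. M. Kostolansky, S. Loepp and A. Semendinger, {\em Characterization of completions of noncatenary local domains and noncatenary local UFDs}, J. Algebra 524 (2019), 1--18; arXiv:1709.03825.
\bibitem{BELPT} D. Baron, A. Eltigani, S. Loepp, A. Perez and M. Teplitskiy, {\em Completions of quasi-excellent domains}, arXiv:2310.00479.
\bibitem{SGA} P. Berthelot, A. Grothendieck and L. Illusie, {\em Th\'eorie des intersections et th\'eor\`eme de Riemann--Roch} (SGA 6), Lecture Notes in Math. 225, Springer, 1971.
\bibitem{BL} A. Bonat and S. Loepp, {\em Noncatenary unique factorization domains}, arXiv:2402.16549.
\bibitem{Bo} M. Boraty\'nski, {\em A note on set-theoretic complete intersection ideals}, J. Algebra 54 (1978), 1--5.
\bibitem{DL} E. B. Dugan and S. Loepp, {\em Completions of extremely noncatenary Noetherian UFDs}, arXiv:2508.18102.
\bibitem{DHM} S. P. Dutta, M. Hochster and J. E. McLaughlin, {\em Modules of finite projective dimension with negative intersection multiplicities}, Invent. Math. 79 (1985), 253--291.
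\bibitem{FL} W. Fulton and S. Lang, {\em Riemann--Roch Algebra}, Springer, 1985.
\bibitem{H1} R. C. Heitmann, {\em Characterization of completions of unique factorization domains}, Trans. Amer. Math. Soc. 337 (1993), 379--387.
\bibitem{H2} R. C. Heitmann, {\em Completions of local rings with an isolated singularity}, J. Algebra 163 (1994), 538--567.
\bibitem{Kl} S. L. Kleiman, {\em The transversality of a general translate}, Compositio Math. 28 (1974), 287--297.
\bibitem{Lech} C. Lech, {\em A method for constructing bad Noetherian local rings}, in Algebra, Algebraic Topology and their Interactions, Lecture Notes in Math. 1183, Springer, 1986, 241--247.
\bibitem{Mat} H. Matsumura, {\em Commutative Ring Theory}, Cambridge University Press, 1986.
\bibitem{Mu} M. P. Murthy, {\em Zero cycles and projective modules}, Ann. of Math. 140 (1994), 405--434.
\bibitem{Nag} M. Nagata, {\em On the chain problem of prime ideals}, Nagoya Math. J. 10 (1956), 51--64.
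\bibitem{Og} T. Ogoma, {\em Non-catenary pseudo-geometric normal rings}, Japan. J. Math. 6 (1980), 147--163.
\bibitem{Qu} D. Quillen, {\em Higher algebraic $K$-theory I}, in Lecture Notes in Math. 341, Springer, 1973, 85--147.
\bibitem{Rat} L. J. Ratliff, Jr., {\em Chain Conjectures in Ring Theory}, Lecture Notes in Math. 647, Springer, 1978.
\bibitem{RS} P. C. Roberts and V. Srinivas, {\em Modules of finite length and finite projective dimension}, Invent. Math. 151 (2003), 1--27.
\bibitem{TT} R. W. Thomason and T. Trobaugh, {\em Higher algebraic $K$-theory of schemes and of derived categories}, in The Grothendieck Festschrift III, Birkh\"auser, 1990, 247--435.
\end{thebibliography}

\end{document}
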